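\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\BiGal}{BiGal}
\newcommand\g{\mathfrak g}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cW{\mathcal W}
\newcommand\ot{\otimes}

\numberwithin{equation}{section}

\title{Bi-Galois objects over the coordinate algebras of Frobenius-Lusztig kernels, at odd and even roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

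\begin{document}

\begin{abstract}
We compute the group of bi-Galois objects over $u_q(\g)^*$ for $\g$ simple and $q$ of odd or even order, in any characteristic, and also for the higher Frobenius-Lusztig kernels of ${\rm SL}(n)$. For the quasi-Hopf small quantum groups at even order, we show that the braided auto-equivalences form the semidirect product of the Langlands dual group with an explicit finite group. The main tool is a description of all tensor equivalences between small quantum groups of diagonal type.
\end{abstract}

\maketitle

\section{introduction}

Let $\cC$ be a finite tensor category over an algebraically closed field $k$. Its tensor auto-equivalences, taken up to isomorphism, form a group $\Aut^\ot(\cC)$, which is the first source of elements of its Brauer-Picard group. For the category of modules over a finite-dimensional Hopf algebra $H$, Schauenburg \cite{sc} identified this group with the group $\BiGal(H^*)$ of $H^*$-bi-Galois objects.

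Let $\g$ be a simple complex Lie algebra, $G$ the simply connected group of the same type over $k$, and $\Out(\g)$ the group of diagram automorphisms. Let $q\in k$ be a root of unity of order $\ell$. In characteristic zero and for $\ell$ odd, Bichon \cite{bi} constructed a morphism ${\rm SL}(n)\to\BiGal(u_q(sl(n))^*)$ and proved that $\BiGal(u_q(sl(2))^*)\simeq{\rm PSL}(2)$. Davydov, Etingof and Nikshych \cite{den} then obtained $\BiGal(u_q(\g)^*)\simeq G^{\rm ad}\rtimes\Out(\g)$. They work in characteristic zero, with $\ell$ odd, prime to the determinant of the Cartan matrix (and to $3$ for $G_2$), and large enough ($\ell>n$ for $sl(n)$). Our purpose is to remove these restrictions.

Let $\Phi$, $Q$, $P$ be the root system, root lattice and weight lattice of $\g$. Put $d_\beta=(\beta,\beta)/2$, normalized to be $1$ on short roots, and $d=\max d_\beta$. In the first theorem we assume that $q^2$ has order $>d$. For $sl(n)$ this just says $q\neq\pm1$. In general it leaves out only the orders at which $q^{2d}=1$, where the Drinfeld-Jimbo relations are undefined, and $\ell=4$ for $G_2$. The group-like elements of $u_q(\g)$ are the characters of $P/Y$, where $Y=\{\lambda\in P: q^{(\lambda,Q)}=1\}$. Let $\Sigma$ be the set of pairs $(\epsilon,b)$, with $\epsilon=\pm1$ and $b$ an alternating bicharacter on $P/Y$ such that
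$$b(\alpha,\lambda)^2=1,\qquad b(\alpha,\beta)=q^{(\epsilon-1)(\alpha,\beta)}\qquad(\alpha,\beta\in Q,\ \lambda\in P).$$
It is made into a group in Subsection \ref{sec:hopf}.

\begin{theorem}\label{main}
Let $k$ have any characteristic, assume that $q^2$ has order $>d$, and let $m_\beta$ be the order of $q^{d_\beta}$. Then $\BiGal(u_q(\g)^*)$ is a reductive group of the same rank as $\g$, with root system $\{m_\beta\beta:\beta\in\Phi,\ m_\beta\text{ odd}\}$. For a maximal torus $T$ one has $N(T)/T\simeq\Sigma\rtimes\Aut(\Phi)$. Moreover:
\begin{enumerate}
\item If $\ell$ is odd, then $\BiGal(u_q(\g)^*)\simeq\big(G/\{z^\ell:z\in Z(G)\}\big)\rtimes\Out(\g)$.
\item If $\ell$ is even, the identity component is $T$, unless $\ell\equiv2\pmod4$ and $\g$ has type $B_n$, $C_n$ or $F_4$. It is then semisimple of type $D_n$, $A_1^n$ or $D_4$ respectively.
\item For $\g=sl(n)$ and $\ell>4$ even, $\Sigma$ is trivial if $n$ is odd, and has order $2^{n-2}$ if $n$ is even.
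\end{enumerate}
\end{theorem}

At even order $u_q(\g)$ need not be quasitriangular, and it is usual to replace it by a quasi-Hopf algebra \cite{ag,glo,ne2}. For $\ell=2dr$ we denote its braided category of modules by $\cC_q(\g)$ (see Subsection \ref{sec:even}). The weights lie in $\Lambda=P/\frac\ell2Q^\vee$, with quadratic form $q^{-(\lambda,\lambda)}$. The introduction of \cite{den} states the expectation that the group of braided auto-equivalences is $G^L\rtimes\Out(\g)$, at least for large $\ell$, where $G^L$ is the (adjoint) Langlands dual group. The identity component is as expected, but the finite part has to be corrected.

\begin{theorem}\label{even}
Let $\ell=2dr>2$. Then $\Aut^{\rm br}(\cC_q(\g))\simeq G^L\rtimes\Omega$, where $\Omega$ is the group of pairs $(\pi,g)$, with $\pi\in\Out(\g)$ and $g$ an isometry of $\Lambda$ that agrees with $\pi$ on the image of $Q$. The group $\Omega$ is trivial for $E_8$, $F_4$ and $G_2$. For $sl(2)$ it has order $2$ if $\ell\equiv4\pmod 8$, and is trivial otherwise.
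\end{theorem}

In positive characteristic there is a whole tower of Frobenius-Lusztig kernels. For ${\rm SL}(n)$ the answer is the same at every level.

\begin{theorem}\label{higher}
Let $k$ have characteristic $p>2$, let $\ell>1$ be odd and let $e=\ell p^s$, $s\geq0$. The group of bi-Galois objects over $\mathcal O({\rm SL}_q(n))/(x_{ij}^e-\delta_{ij})$ is $\big({\rm SL}(n)/\{z^\ell:z^n=1\}\big)\rtimes\Out(sl(n))$.
\end{theorem}

The first two theorems are deduced from Theorem \ref{general}, which applies to Hopf and quasi-Hopf small quantum groups built on finite-dimensional Nichols algebras of diagonal type. This includes multiparameter quantum groups and quantum supergroups, and no braiding is needed. The third theorem follows by the same method.

As in \cite{den}, we regard $\Aut^\ot(\cC)$ as an algebraic group and study its Lie algebra. We avoid computing any cohomology ring by adapting the choice of simple roots to each weight. The normalizer of the torus is found by recovering the forgetful functor from a tensor product of opposite Verma modules, an idea of Etingof and Kazhdan \cite{ek}; compare \cite{nt} for generic $q$. Our root subgroups extend those written down by Negron \cite{ne1} at odd order. Related work includes the computation of Bontea and Nikshych \cite{bn} for exterior algebras, the Bruhat-like decomposition of Brauer-Picard groups proposed in \cite{lp}, and the semisimple Lie algebras attached to Nichols algebras in \cite{aar}.

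Section 2 introduces the categories and the equivalences between them that can be written down at once. The general theorem is proved in Section 3, and the three theorems above in Section 4.

\section{Preliminaries}

\subsection{Notation and conventions}
The field $k$ is algebraically closed, of any characteristic. Algebraic groups are reduced and are identified with their groups of points. Reductive groups need not be connected. We follow \cite{egno} for tensor categories and quasi-Hopf algebras, and \cite{he} for Nichols algebras of diagonal type and their doubles. We write $(n)_q=1+q+\dots+q^{n-1}$.

\subsection{Data}
A \emph{datum} $\cD$ consists of a finitely generated abelian group $X$, a free subgroup $Y$ of finite index, a bicharacter $\sigma:Y\times X\to k^*$ with $\sigma(y,y)=1$, a finite family $(\alpha_i)_{i\in I}$ of linearly independent elements of $X$, and characters $K_i\neq L_i$ of $X$, such that
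$$K_i(\alpha_j)L_j(\alpha_i)=1,\qquad K_i(y)=L_i(y)=\sigma(y,\alpha_i)^{-1}\quad(y\in Y).$$
We put $q_{ij}=K_i(\alpha_j)$, $Q=\bigoplus\mathbb Z\alpha_i$, $\Lambda=X/Y$ and $\sigma_y=\sigma(y,-)$, and define $K_\beta,L_\beta$ for $\beta\in Q$ by multiplicativity.

We require that the Nichols algebra $B^+$ with matrix $(q_{ij})$ be finite-dimensional. Let $\Psi\subset Q$ be its root system, formed by the degrees of its PBW generators and their opposites. We also require $K_\beta(\beta)\neq1$ for $\beta\in\Psi$, which is automatic in characteristic zero. In particular $\Psi\cap Y=\emptyset$. The order of $K_\beta(\beta)$ is denoted $N_\beta$, and $N_i=N_{\alpha_i}$.

Let $U=B^+\ot k[K_i^{\pm1},L_i^{\pm1}]\ot B^-$ be the double of \cite{he}. The Nichols algebras $B^+$ and $B^-$ have generators $E_i$ and $F_i$, of degrees $\alpha_i$ and $-\alpha_i$. The group-like elements $K_i,L_i$ conjugate them through the characters of the same name, and
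$$[E_i,F_j]=\delta_{ij}(K_i-L_i),\quad \Delta(E_i)=E_i\ot1+K_i\ot E_i,\quad\Delta(F_i)=F_i\ot L_i+1\ot F_i.$$
In terms of $\tilde F_i=F_iL_i^{-1}$ we have
\begin{equation}\label{link}
E_i\tilde F_j-q_{ij}^{-1}\tilde F_jE_i=\delta_{ij}(K_iL_i^{-1}-1),\qquad\Delta(\tilde F_i)=\tilde F_i\ot1+L_i^{-1}\ot\tilde F_i.
\end{equation}
A \emph{weight module} is an $X$-graded $U$-module on which $K_i,L_i$ act through these characters. We use the following known facts.

$\bullet$ For $j\ne i$, let $m_{ij}$ be the least $m\geq 0$ with $(m+1)_{q_{ii}}(1-q_{ii}^mq_{ij}q_{ji})=0$. The reflected datum $\cD^i$ has the same $X,Y,\sigma$, and simple roots $\beta=-\alpha_i$ and $\beta=\alpha_j+m_{ij}\alpha_i$, with characters $K_\beta,L_\beta$. It has the same integers $m_{ij}$ (for this $i$) and the same root system $\Psi$, and $\alpha_i$ is the only positive root that becomes negative \cite[Section 3]{he}. The condition $K_\beta\neq L_\beta$ persists: its failure for $\beta=\alpha_j+m_{ij}\alpha_i$ would give $m_{ij}=0$ in $\cD^i$, hence $\beta=\alpha_j$.

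$\bullet$ The sets of simple roots obtained by iterated reflections are called \emph{bases}. Each root belongs to a base \cite[Proposition 2.12]{ch}. If an additive map $\xi:Q\to\mathbb R$ vanishes on no root, then it is positive on some base: reflecting at a simple root where $\xi<0$ lowers the number of positive roots where $\xi<0$.

$\bullet$ For $I'\subset I$, let $U_{I'}$ be the subalgebra generated by the group-likes and the $E_i,F_i$ with $i\in I'$. Its quasi-$R$-matrix $\Theta_{I'}=1-\sum_{i\in I'}F_i\ot E_i+\cdots\in B^-\ot B^+$ is the canonical element of the pairing between its two Nichols algebras (\cite[Chapter 4]{lu}, \cite{ay}). It satisfies the twist equation
\begin{equation}\label{twist}
(\Delta\ot\id)(J)(J\ot1)=(\id\ot\Delta)(J)(1\ot J).
\end{equation}
It also satisfies $\Delta(h)\Theta_{I'}=\Theta_{I'}\bar\Delta(h)$ on $U_{I'}$, where $\bar\Delta(E_i)=E_i\ot1+L_i\ot E_i$ and $\bar\Delta(F_i)=F_i\ot K_i+1\ot F_i$.

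\subsection{The tensor category of a datum}
Let $A=\bigoplus_{y\in Y}A_y$ be a twisted group algebra of $Y$ with $aa'=\sigma(y,y')a'a$ for $a\in A_y$, $a'\in A_{y'}$. With $E_i,F_i$ acting by zero and the half-braiding given by $\sigma$, it is a commutative algebra in the center of the category of weight modules. We denote by $\cC(\cD)$ the corresponding de-equivariantization. Its objects are the weight modules with finite-dimensional weight spaces and a graded action of $A$ such that
$$E_ia=K_i(y)aE_i,\qquad F_ia=aF_i\qquad(a\in A_y).$$
Tensor products are taken over $A$, so that $am\ot m'=\sigma(y,x)\,m\ot am'$ for $m$ of weight $x$. Forgetting the $E_i,F_i$ gives a tensor functor to the category $\cA$ of finitely generated $X$-graded $A$-modules, which is a pointed fusion category with group $\Lambda$.

$\bullet$ Keeping one weight space in each class modulo $Y$ identifies $\cC(\cD)$ with the category of modules over a finite-dimensional $Q$-graded quasi-Hopf algebra $u\simeq B^+\ot u^0\ot B^-$. Here $u^0=k^\Lambda$, and the associator lies in $(u^0)^{\ot3}$. The two Borel subalgebras are denoted $u^{\geq0}$ and $u^{\leq0}$. If $\sigma=1$, then $u$ is a Hopf algebra, given by the relations and coproduct above.

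$\bullet$ The invertible objects of the center $\mathcal Z(\cA)$ form an abelian group $\mathsf Z$, written additively. It consists of the pairs $(x,\kappa)$, with $x\in X$ and $\kappa$ a character of $X$ such that $\kappa(y)=\sigma(y,x)^{-1}$ on $Y$, modulo the pairs $(y,\sigma_y)$. The underlying object is $A\ot k_x$, and $\kappa$ gives the half-braiding. The finite group $\Aut^\ot(\cA)$ acts on $\mathsf Z$, preserving the quadratic form $\kappa(x)$ and the pairing $\kappa(x')\kappa'(x)$. For $\beta\in Q$ we put
$$\beta^+=(\beta,K_\beta),\qquad\beta^-=(\beta,L_\beta).$$
Then $\alpha_i^+\neq\alpha_i^-$, and
\begin{equation}\label{pair}
\langle\alpha_i^+,\alpha_j^-\rangle=1,\qquad\langle\alpha_i^\pm,\alpha_j^\pm\rangle=(q_{ij}q_{ji})^{\pm1}.
\end{equation}

$\bullet$ By an \emph{operator} we mean a natural linear endomorphism of finite-dimensional weight modules, or of their tensor products. Operators are the combinations of monomials in the $E_i,F_i$ with coefficients arbitrary functions of the weights. Every object of $\cC(\cD)$ is a quotient of a free one $A\ot M$. On free objects, an element of $u^{\ot n}$ of total degree $\mu\in Y$ acts as $\zeta z$, where $0\ne\zeta\in A_{-\mu}$ and $z$ is an operator of degree $\mu$, and the element is determined by $z$.

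For a character $\kappa$ of $X$, a $1$-cocycle is an operator $z$ with $\Delta(z)=z\ot1+\kappa\ot z$. A $2$-cocycle is an operator $\omega$ with $\omega\ot1+(\Delta\ot\id)(\omega)=\kappa\ot\omega+(\id\ot\Delta)(\omega)$. Let $H^2(\kappa)$ be the space of $2$-cocycles modulo those of the form $\Delta(z)-z\ot1-\kappa\ot z$. We call $\mu\in Q$ \emph{mixed} if it has both a positive and a negative coordinate.

\begin{lemma}\label{coh}
\begin{enumerate}
\item A group-like operator is a character of $X$.
\item A non-zero $1$-cocycle of non-zero degree is a multiple of some $E_i$, with $\kappa=K_i$, or of some $\tilde F_i$, with $\kappa=L_i^{-1}$.
\item Let $\mu\in Q\cap Y$ be mixed, or a positive multiple of a simple root. If $H^2(\kappa)_\mu\neq0$, then it has dimension $1$, and $(\mu,\kappa)$ is $(\alpha_i-\alpha_j,K_iL_j^{-1})$ or $(N_i\alpha_i,K_i^{N_i})$.
\end{enumerate}
\end{lemma}

\begin{proof}
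The coproduct of a monomial in the $E_i$ times a monomial in the $\tilde F_i$ is computed without using the first relation in \eqref{link}. Hence the operators form the dual of a smash product $O=S\rtimes kX$, where $S$ is a tensor product, twisted by a bicharacter, of the duals of the two Nichols algebras. The group $X$ acts on the part of $S$ dual to bidegree $(\beta,-\gamma)$ through $K_\beta L_\gamma^{-1}$. The augmentation ideal of $S$ is nilpotent, which gives (1).

Our cocycles are the Hochschild cocycles of $O$ with values in the one-dimensional bimodule defined by $\kappa$ and the counit. Consider the Hochschild-Serre spectral sequence of $S\subset O$. The space $H^0(S,k)$ has degree $0$. The algebra $S$ is generated in degree one, so $H^1(S,k)$ is spanned by the $E_i,\tilde F_i$, whose degrees are not in $Y$. Thus, in (2) and (3), the cohomology is the $\kappa$-eigenspace of $H^1(S,k)$, respectively of $H^2(S,k)_\mu$. There are no $1$-coboundaries of non-zero degree, so (2) follows.

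Finally $H^2(S,k)$ is dual to the space of minimal relations of $S$. These are among the relations of the two factors and the skew-commutation relations between their generators. Only the latter can have mixed degree, and there is one in each degree $\alpha_i-\alpha_j$, $i\neq j$. The only minimal relation whose degree is a positive multiple of $\alpha_i$ is the $N_i$-th power of a generator.
\end{proof}

\subsection{The algebraic group of auto-equivalences}
A tensor equivalence $\cC(\cD)\to\cC(\cD')$ preserves Frobenius-Perron dimensions. It is therefore given by an identification of algebras $u=u'$ and a normalized invertible element $J\in u\ot u$, such that $\Delta(h)J=J\Delta'(h)$ and \eqref{twist} holds up to the two associators. For $\cD'=\cD$ these \emph{twisted automorphisms} form an affine algebraic group, whose quotient by the image of $u^\times$ is
$$\cG=\Aut^\ot(\cC(\cD)).$$
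See \cite[Proposition 3.1 and Remark 3.2]{den}. The torus $T_Q=\Hom(Q,k^*)$ acts on $u$ through the grading. We denote by $T$ its image in $\cG$.

The non-zero elements $a\in u$ with $\Delta(a)=a\ot a$ are linearly independent, so there are finitely many. In particular there are finitely many tensor isomorphisms between two given equivalences.

\begin{lemma}\label{torus}
The kernel of $T_Q\to T$ is the finite group of characters trivial on $Q\cap Y$.
\end{lemma}

\begin{proof}
An element $t$ is in the kernel if and only if it acts as $\Ad(a)$ with $\Delta(a)=a\ot a$. The connected group $T_Q$ permutes the finitely many such $a$, so they have degree $0$. By Lemma \ref{coh} they are the characters of $X$ that commute with $A$, that is, the characters of $\Lambda$.
\end{proof}

\subsection{Standard equivalences}
Besides $T_Q$, there are three sources of equivalences.

$\bullet$ \emph{Transport.} An object of $\cC(\cD)$ is an object $M$ of $\cA$ with morphisms $E_i:V_i\ot M\to M$ and $\tilde F_i:W_i\ot M\to M$, where $V_i,W_i\in\mathcal Z(\cA)$ represent $\alpha_i^+$ and $-\alpha_i^-$. The Nichols relations, the relations \eqref{link} and the coproduct involve only the half-braidings and the pairings $V_i\ot W_i\simeq\mathbf 1$ in $\cA$. Hence a tensor equivalence $f:\cA\to\cA'$ such that $f(\alpha_i^\pm)=(\alpha'_{\pi(i)})^\pm$, for a bijection $\pi$, induces a tensor equivalence $f_*:\cC(\cD)\to\cC(\cD')$. Up to $T_Q$, it depends only on $\pi$ and on the class of $f$.

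$\bullet$ \emph{Flips.} Let $I'\subset I$ be such that $q_{ij}q_{ji}=1$ for $i\in I'$, $j\notin I'$. Exchanging $K_i$ and $L_i$ for $i\in I'$ gives a new datum. It has the same algebra, with $F_i$ replaced by $-F_i$ for $i\in I'$. For $i\in I'$ and $j\notin I'$ we have $E_jE_i=q_{ji}E_iE_j$, and similarly for the $F$'s, so $\Theta_{I'}$ commutes with $\Delta(E_j)$ and $\Delta(F_j)$. Thus $\Theta_{I'}$ makes the identity functor into a tensor equivalence between the two categories.

$\bullet$ \emph{Reflections.} The Lusztig isomorphism \cite[Lemmas 6.6, 6.7 and Theorem 6.11]{he} identifies the graded algebra of $\cD^i$ with $U$, preserving all $K_\beta,L_\beta$. Use primes for $\cD^i$. Then $E'_i=K_i^{-1}F_i$ and $F'_i=E_iL_i^{-1}$. For $j\neq i$ and $s\leq m_{ij}$, the element $(\ad' E'_i)^s(E'_j)$ lies in $B^+$, and for $s=m_{ij}$ it is a non-zero multiple of $E_j$. The symmetric statements hold for $F_j$. By the next lemma, well known in Cartan type \cite[37.3.2]{lu}, the twist $\Theta_i=\Theta_{\{i\}}$ makes the identity functor into a tensor equivalence $\cC(\cD)\to\cC(\cD^i)$.

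\begin{lemma}
We have $\Theta_i^{-1}\Delta(h)\Theta_i=\Delta'(h)$ for all $h\in U$.
\end{lemma}

\begin{proof}
On $U_{\{i\}}$ we have $\Delta'=\bar\Delta$, so the formula holds there. Let $j\neq i$. Both $\Theta_i^{-1}\Delta(E_j)\Theta_i$ and $\Delta'(E_j)$ have the form
$$E_j\ot1+K_j\ot E_j+\sum_{0<r<N_i}F_i^rK_j\ot b_r,\qquad b_r\in B^+_{\alpha_j+r\alpha_i}.$$
For the second this follows from the usual formula for the coproduct of $(\ad' E'_i)^{m_{ij}}(E'_j)$. Both commute with $\Delta'(F_i)=F_i\ot K_i+1\ot F_i$. So if $F_i^rK_j\ot b$ is the non-zero term of their difference with least $r$, then $[F_i,b]=0$. In the quantum shuffle algebra, this says that no word of $b$ begins or ends with the letter $i$. These words contain one $j$ and $r>0$ letters $i$, so $b=0$, a contradiction. The case of $F_j$ is symmetric.
\end{proof}

A composite of these equivalences and of elements of the tori is called \emph{standard}. Its \emph{type} is the pair $(w,f)$ of the induced maps $w:Q\to Q'$ and $f:\cA\to\cA'$. Flips, reflections and torus elements have type $(\id,\id)$.

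The type depends only on the isomorphism class of the equivalence. Indeed $w$ is read from conjugation on the tori. A tensor isomorphism between two standard equivalences is homogeneous, because $T_Q$ permutes the finitely many such isomorphisms. Now order $Q$ totally. Every $\Theta_{I'}$ acts trivially on a tensor product of top-degree components, so $f$, with its tensor structure, is the functor induced on the top-degree components of graded modules.

\section{Tensor equivalences between small quantum groups}

For a datum $\cD$, we define a subset of $Q\cap Y$ by
\begin{align*}
R=\ &\{N_\beta\beta:\ \beta\in\Psi,\ N_\beta\beta^+=N_\beta\beta^-=0\}\\
&\cup\{\beta-\gamma:\ \beta\neq\gamma\text{ lie in a common base},\ \{\beta^+,\beta^-\}=\{\gamma^+,\gamma^-\}\}.
\end{align*}
Elements of the second kind are primitive in $Q$ and are not proportional to roots. So two proportional elements of $R$ are equal or opposite. Let $\cW$ be the finite set of pairs $(w,f)\in\Aut(Q)\times\Aut^\ot(\cA)$ such that the $w\alpha_i$ form a base and
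$$\{f(\alpha_i^+),f(\alpha_i^-)\}=\{(w\alpha_i)^+,(w\alpha_i)^-\}\qquad(i\in I).$$

\begin{theorem}\label{general}
\begin{enumerate}
\item The group $\cG=\Aut^\ot(\cC(\cD))$ is reductive, with maximal torus $T$ and root system $R$.
\item The normalizer $N(T)$ consists of the standard auto-equivalences, and the type induces an isomorphism $N(T)/T\simeq\cW$. Hence $\cG/\cG^0$ is isomorphic to the stabilizer in $\cW$ of a positive system of $R$.
\item Every tensor equivalence $\cC(\cD')\to\cC(\cD)$ is a standard equivalence followed by an element of $\cG^0$.
\end{enumerate}
\end{theorem}

\subsection{Equivalences that respect the tori}

\begin{proposition}\label{rigid}
A tensor equivalence $\cF:\cC(\cD)\to\cC(\cD')$ such that $\cF T\cF^{-1}=T'$ is standard. A standard auto-equivalence of type $(\id,\id)$ belongs to $T$.
\end{proposition}

\begin{proof}
\emph{Step 1: gradings.} Represent $\cF$ by $u=u'$ and $J$. Consider the triples $(t,t',a)\in T_Q\times T_{Q'}\times u^\times$ such that
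$$t'=\Ad(a)\circ t\ \text{ on }u,\qquad\Delta(a)\,(t\ot t)(J)=J(a\ot a).$$
They form an algebraic group, with product $(t_1t_2,t'_1t'_2,a_1t_1(a_2))$. Its projections to $T_Q$ and $T_{Q'}$ are surjective by hypothesis, and have finite kernels. So its identity component is a torus, whose character lattice $\Xi$ contains $Q$ and $Q'$ with finite index.

If this torus acts on a $u$-module compatibly with $t$, then composing with $a$ gives an action compatible with $t'$, and $J$ is equivariant. Thus $\cF$ lifts to a tensor equivalence between categories of $\Xi$-graded modules, commuting with shifts. Embed $\Xi$ in $\mathbb R$ so that all $\alpha_i$ are positive. After composing $\cF$ with reflections, all $\alpha'_i$ are positive too.

\emph{Step 2: Verma modules.} Let $\max M$ be the top degree of a non-zero graded module. It is the maximum over the composition factors, and there are finitely many graded simple modules up to shift. Hence $\max\cF(M)-\max M$ is bounded. This difference is additive on tensor products, so it is zero. The same holds for bottom degrees.

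For $x\in\Lambda$, let $M_+(x)$ and $M_-(x)$ be the modules induced from the character $x$ of $u^{\geq0}$ and of $u^{\leq0}$, with generators $v_+,v_-$ in degree $0$. In the category of modules with $\max\leq0$, the $M_+(x)$ are the projective covers of the simple modules with $\max=0$. Hence $\cF(M_+(x))\simeq M'_+(f(x))$ for a bijection $f:\Lambda\to\Lambda'$. It is additive, as one sees on the top component of $M_+(x)\ot M_+(x')$. Similarly $\cF(M_-(0))\simeq M'_-(0)$, since the head of this module is the unit object.

The vector $v=v_-\ot v_+$ of $M_-(0)\ot M_+(x)$ satisfies
\begin{equation}\label{borel}
u^{\leq0}v=v_-\ot M_+(x),\qquad u^{\geq0}v=M_-(0)\ot v_+.
\end{equation}
It generates the module, by induction on the degree in the first factor. By dimension, it identifies $M_-(0)\ot M_+(x)$ with $u1_x$, where $1_x\in u^0$ is the idempotent at $x$. So the tensor structure of $\cF$ gives graded isomorphisms $\cF(u1_x)\simeq u'1_{f(x)}$.

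We use their sum to represent $\cF$ anew. Then $u=u'$ as graded algebras, with $1_x=1_{f(x)}$, and $J$ has degree $0$ and preserves total weights. Moreover $Jv\doteq v$, where $\doteq$ denotes equality up to a non-zero scalar. For reasons of degree, $J$ also preserves the lines of $v_-\ot v_-$ and $v_+\ot v'_+$, for generators $v_+,v'_+$ of any weights.

\emph{Step 3: $J$ is triangular.} We evaluate \eqref{twist} on tensor products of three weight vectors. The associators act on these by scalars. Any weight vector $m$ of any module is the image of some $v$ under a module map. So evaluation on $v_-\ot v_-\ot v_+$ and on $v_-\ot v_+\ot v'_+$ gives
$$J(v_-\ot m)\doteq v_-\ot m,\qquad J(m\ot v'_+)\doteq m\ot v'_+.$$
Evaluation on $v_-\ot v_+\ot m$ and on $m\ot v_-\ot v_+$, for $m\in M$, now gives
$$J(v\ot m)\in v_-\ot M_+(x)\ot M,\qquad J(m\ot v)\in M\ot M_-(0)\ot v_+.$$
By \eqref{borel}, we obtain $J=\sum_{\beta\geq0}J_\beta$ with $J_\beta\in u^{\leq0}_{-\beta}\ot u^{\geq0}_\beta$.

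Since $J$ preserves the two subspaces in \eqref{borel}, we also get $(u')^{\leq0}=u^{\leq0}$ and $(u')^{\geq0}=u^{\geq0}$. After renumbering, it follows that $\alpha'_i=\alpha_i$ in $\Xi$, and that $E'_i=E_ia_i$ and $F'_i=F_ib_i$ with $a_i,b_i\in(u^0)^\times$.

The part of \eqref{twist} of degree $(0,0,0)$ says that $J_0$ makes $f$ a tensor equivalence $\cA\to\cA'$. It is the functor induced on top components. After transport along $f$, we may assume that $J_0=1$ and that $\cD'$ differs from $\cD$ only by its characters $K'_i,L'_i$. The equations $\Delta(h)J=J\Delta'(h)$ and \eqref{twist} are now identities between operators, with no associator.

\emph{Step 4: the lowest terms of $J$.} The part of degree $(\alpha_i,0)$ of $\Delta(E'_i)J=J\Delta'(E'_i)$ is $a_i(x+x')=a_i(x)$. So $a_i$ is constant, and similarly $b_i$ is. Write $J_{\alpha_i}=(F_i\ot E_i)c_i$, with $c_i$ a function on $X\times X$. The parts of \eqref{twist} of degrees $(-\alpha_i,\alpha_i,0)$ and $(0,-\alpha_i,\alpha_i)$ are
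$$c_i(x,x')=c_i(x,x'+x''),\qquad c_i(x+x',x'')=c_i(x',x''),$$
so $c_i$ is constant. The intertwining equations for $E_i$ in degree $(0,\alpha_i)$ and for $F_i$ in degree $(-\alpha_i,0)$ then read
$$K'_i=K_i+c_i(K_i-L_i),\qquad L'_i=L_i-c_i(K_i-L_i).$$
By linear independence of characters, either $c_i=0$ and $(K'_i,L'_i)=(K_i,L_i)$, or $c_i=-1$ and $(K'_i,L'_i)=(L_i,K_i)$.

If all $c_i$ vanish, then $J=1$. Otherwise take the least $\beta>0$ with $J_\beta\neq0$. The parts of \eqref{twist} of degree $(-\beta,\beta',\beta'')$, with $\beta',\beta''>0$, show that the second leg of $J_\beta$, at any fixed weights, is primitive in $B^+$. So $\beta$ is a simple root, a contradiction.

\emph{Step 5: conclusion.} Let $I'=\{i:c_i\neq0\}$. For $i\in I'$ and $j\notin I'$ we have $1=K'_i(\alpha_j)L'_j(\alpha_i)=(q_{ij}q_{ji})^{-1}$. So we can compose with the flip of $\cD'$ along $I'$. The new twist is triangular with $J_0=1$, and its target datum is $\cD$. By Step 4 it equals $1$. The equivalence now only rescales the generators, so it lies in $T$.

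If $\cF$ is standard of type $(\id,\id)$, run the argument with $\Xi=Q$. No reflection is needed, $f\simeq\id$, and hence $I'=\emptyset$. So $\cF\in T$.
\end{proof}

\subsection{The Lie algebra}

\begin{lemma}\label{lie}
Every non-zero weight $\mu$ of $T_Q$ on $\Lie(\cG)$ lies in $R$ and has multiplicity one.
\end{lemma}

\begin{proof}
Reflections and flips do not change the morphism $T_Q\to\cG$, so we may choose the base. If $\mu$ is proportional to a root, we arrange that $\mu=m\alpha_i$ with $m>0$. Otherwise there is $\xi:Q\to\mathbb R$ vanishing on $\mu$ and on no root. We take a base on which $\xi$ is positive, and then $\mu$ is mixed.

The space $\Lie(\cG)_\mu$ is a subquotient of the space $\mathfrak l$ of first-order twisted automorphisms $(\id+\varepsilon\delta,1+\varepsilon\eta)$ of degree $\mu$, modulo inner ones. As $u^0$ is separable, we may assume $\delta(u^0)=0$. Then $\delta$ and $\eta$ preserve $\Lambda$-weights, so $\mu\in Y$. Fix $0\ne\zeta\in A_{-\mu}$ and write $\eta=\zeta\omega$. On a tensor product $1\ot\zeta=\zeta(\sigma_\mu\ot1)$, so the twist equation says that $\omega$ is a $2$-cocycle for $\sigma_\mu$.

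Suppose that $\omega=\Delta(z)-z\ot1-\sigma_\mu\ot z$, with $z$ of degree $\mu$. For $y\in Y$, the operator $z$ vanishes on the one-dimensional module $k_y$, and $\omega$ vanishes on $k_y\ot M$ because $A\ot k_y$ is the unit object. Hence $za=\sigma(\mu,y)az$ for $a\in A_y$, on every object of $\cC(\cD)$. So $\zeta z$ commutes with $A$ and defines an element of $u$. Using the corresponding inner pair, we reduce to $\eta=0$. Therefore
\begin{equation}\label{bound}
\dim\mathfrak l\leq\dim H^2(\sigma_\mu)_\mu+\dim\mathfrak d,
\end{equation}
where $\mathfrak d$ is the space of pairs with $\eta=0$ and $\delta(u^0)=0$.

For $\delta\in\mathfrak d$, the operators $\zeta^{-1}\delta(E_r)$ and $\zeta^{-1}\delta(\tilde F_r)$ are $1$-cocycles for $K_r\sigma_\mu$ and $L_r^{-1}\sigma_\mu$. Their degrees $\mu\pm\alpha_r$ are non-zero, so Lemma \ref{coh} applies. Note also that $E_r\tilde F_r$ is not a scalar multiple of $\tilde F_rE_r$, as one sees on a highest weight vector on which $K_r\neq L_r$.

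Let $\mu=m\alpha_i$. The only possible non-zero value on a generator is $\delta(\tilde F_i)=c\zeta E_i$, with $m=2$ and $\sigma_\mu=K_iL_i$. Evaluating the last equality at $\alpha_i$ gives $q_{ii}^2=1$, so $\tilde F_i^2=0$. Applying $\delta$ to this relation gives $c=0$. Thus $\mathfrak d=0$, and \eqref{bound} gives $\dim\mathfrak l=1$, $m=N_i$ and $N_i\alpha_i^+=0$. The same argument for the datum flipped along $I$ gives $N_i\alpha_i^-=0$.

Let $\mu$ be mixed. If $\mathfrak d\neq0$, then $\mu=\alpha_i-\alpha_j$, and the only possible non-zero values are $\delta(E_j)=c\zeta E_i$ and $\delta(\tilde F_i)=c'\zeta\tilde F_j$. Applying $\delta$ to $E_j\tilde F_i=q_{ji}^{-1}\tilde F_iE_j$ shows that $c=0$ if and only if $c'=0$. So $\dim\mathfrak d=1$, $\alpha_i^+=\alpha_j^+$ and $\alpha_i^-=\alpha_j^-$. If instead $H^2(\sigma_\mu)_\mu\neq0$, then $\mu=\alpha_i-\alpha_j$ and $\alpha_i^+=\alpha_j^-$. The two cases exclude each other, so $\dim\mathfrak l=1$. In the second case, the datum flipped along $I$ must also fall in the second case, whence $\alpha_i^-=\alpha_j^+$.
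\end{proof}

\subsection{Root subgroups}\label{sec:root}
In this subsection we assume $N_i\alpha_i^+=N_i\alpha_i^-=0$. We drop the index $i$ from $N_i,\alpha_i,E_i,F_i,K_i,L_i$, write $q=q_{ii}$, and let $j$ denote any other index. Thus $N\alpha\in Y$ and $\sigma_{N\alpha}=K^N=L^N$ on $X$. In particular $(q_{ij}q_{ji})^N=1$. Fix $0\ne\zeta\in A_{-N\alpha}$.

We first adjoin divided powers of $E$. In the quantum shuffle algebra, let $E^{(n)}$ be the word $i^n$, and let $\tilde B$ be the Hopf subalgebra generated by $B^+$ and these words. We have
$$\Delta(E^{(n)})=\sum_{a+b=n}E^{(a)}K^b\ot E^{(b)},\qquad E^{(a)}E^{(nN)}=E^{(a+nN)}\quad(a<N).$$
The element $e_a=\ad(E^{(a)})(E_j)$ is the word $i^aj$ multiplied by $\prod_{0\le s<a}(1-q^sq_{ij}q_{ji})$; see \cite{ro}. It lies in $B^+$ for $a<N$, and vanishes for $a\geq N$. Hence
\begin{equation}\label{comm}
E^{(n)}E_j=\sum_{a<N}q_{ij}^{n-a}e_aE^{(n-a)},
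\end{equation}
and $\tilde B=\sum_nB^+E^{(nN)}$. Deleting a final $i^N$ from words, and sending other words to zero, is a skew-derivation $\partial$ of $\tilde B$. It kills $B^+$ and sends $E^{(n)}$ to $E^{(n-N)}$. So the sum is direct and $\ker\partial=B^+$.

The graded dual $\tilde B^*$ is generated by $F$ and the $F_j$. In it $F^N$ is primitive. So is its braided commutator with $F_j$, since $(q_{ij}q_{ji})^N=1$. This commutator vanishes on the generators of $\tilde B$, so it is zero. Thus $F^N$ is a normal element, and $\tilde B^*/(F^N)$, being dual to $\ker\partial$, is $B^-$.

In the double $\tilde B\ot k[K_r^{\pm1},L_r^{\pm1}]\ot\tilde B^*$ we have
\begin{equation}\label{comm2}
[E^{(n)},F]=E^{(n-1)}(K-q^{1-n}L),\qquad[E^{(n)},F_j]=0.
\end{equation}
Since $F^N$ is skew-primitive, $[E^{(n)},F^N]$ is likewise a multiple of $E^{(n-N)}(K^N-L^N)$. The element $K^NL^{-N}$ is central. Dividing by $K^N-L^N$ and then by $F^N$, we obtain a Hopf algebra $\tilde U$, with triangular parts $\tilde B$ and $B^-$.

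Every $M\in\cC(\cD)$ embeds in the induced module $\tilde M=\tilde U\ot_UM=\tilde B\ot_{B^+}M$. The algebra $A$ acts on $\tilde M$, with $E^{(n)}a=K(y)^naE^{(n)}$. On $\tilde M[[t]]$ consider
$$\theta=\sum_{n\geq0}t^n\zeta^nE^{(nN)}.$$
It is invertible, has weight zero, and commutes with $A$, $E$ and the $F_j$. From \eqref{comm}, \eqref{comm2} and $\zeta e_a=q_{ji}^Ne_a\zeta$ we get
\begin{equation}\label{conj}
\theta F\theta^{-1}=F+t\zeta E^{(N-1)}(K-qL),\qquad\theta E_j\theta^{-1}=E_j+t\sum_{0<a<N}q_{ij}^{-a}e_aE^{(N-a)}\zeta.
\end{equation}
Since $\zeta K^N\ot1=1\ot\zeta$, the element $\theta$ acts on a tensor product as $J_t(\theta\ot\theta)$, where
$$J_t=1+t\zeta\sum_{0<a<N}E^{(a)}K^{N-a}\ot E^{(N-a)}.$$
So conjugation by $\theta$ defines a new action of $U$ on $\tilde M[[t]]$, and $J_t$ is a tensor structure for this change of action.

The right-hand sides of \eqref{conj} and $J_t$ are polynomial in $t$ and involve only $U$ and $A$. We may therefore restrict to $M$ and specialize $t$ in $k$. We obtain twisted automorphisms $x_+(t)$ of $u$, invertible because they differ from the identity by terms of higher degree. The same construction for $\cD^i$, carried back by the reflection, gives twisted automorphisms $x_-(t)$. These fix $F$, and add to $E$ a multiple of $F^{N-1}$. Both families pass through the identity and commute with the kernel of $N\alpha$ in $T_Q$.

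\begin{lemma}\label{nonsolv}
The $x_\pm(t)$, $t\in k$, generate a non-solvable subgroup of $\cG$.
\end{lemma}

\begin{proof}
For $(a,b)\in k^2\setminus\{0\}$, let $M_{a,b}$ be the free $A$-module on vectors $v_0,\dots,v_{N-1}$, with $v_r$ of weight $-r\alpha$. With $v_N=0$, the formulas
$$Fv_0=av_1,\quad Ev_0=b\zeta^{-1}v_{N-1},\qquad Fv_r=v_{r+1},\quad Ev_r=(r)_q(q^{1-r}-1)v_{r-1}\quad(r\geq1)$$
make it a $U_{\{i\}}$-module. The $v_r$ with $r\geq1$ span its simple socle. On the socle, $v_1$ is not in the image of $F$, and $v_{N-1}$ is not in the image of $E$. It follows that the isomorphism classes of these modules correspond bijectively to the points $[a:b]\in\mathbb P^1$.

By \eqref{conj}, $x_+(t)$ changes $(a,b)$ into $(a+ctb,b)$, for a constant $c\neq0$. Likewise $x_-(t)$ changes it into $(a,b+c'ta)$, with $c'\neq0$. These transformations generate the perfect group ${\rm SL}(2)$.

Suppose that our subgroup is solvable. Then some term of the derived series of the group generated by the twisted automorphisms $x_\pm(t)$ fixes all isomorphism classes in $\cC(\cD)$, while acting transitively on $\mathbb P^1$. Let the $E_j$ act by zero on $M_{1,0}$, and induce to $U$. The restriction to $U_{\{i\}}$ of this object of $\cC(\cD)$ has $M_{1,0}$ as a direct summand. Hence it has every $M_{a,b}$ as a direct summand, contrary to the Krull-Schmidt theorem.
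\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Standard auto-equivalences normalize $T$, and their types lie in $\cW$. Conversely, let $(w,f)\in\cW$. By \eqref{pair}, we can flip along the set of $i$ with $f(\alpha_i^+)=(w\alpha_i)^-$. Following this flip by $f_*$ and by reflections gives a standard auto-equivalence of type $(w,f)$. So Proposition \ref{rigid} gives $N(T)/T\simeq\cW$. As $\cW$ is finite, $T$ is a maximal torus and is its own connected centralizer. Assertion (3) follows from Proposition \ref{rigid} and the conjugacy of maximal tori.

For $\mu\in R$, let $\cG_\mu$ be the connected centralizer of the image of $(\ker\mu)^0$. We claim that it is not solvable. If $\mu=N_\beta\beta$, this is Lemma \ref{nonsolv} for a base containing $\beta$. Otherwise we may assume $\mu=\alpha_i-\alpha_j$. If $\alpha_i^+=\alpha_j^-$, then \eqref{pair} gives $q_{jr}q_{rj}=1$ for all $r$, and we flip along $\{j\}$. So we may assume $V_i\simeq V_j$ and $W_i\simeq W_j$ in $\mathcal Z(\cA)$. Then ${\rm GL}(2)$ acts on $V_i\oplus V_j$, and dually on $W_i\oplus W_j$, preserving all relations. This gives a morphism ${\rm GL}(2)\to\cG_\mu$. Its kernel meets the diagonal in a finite group by Lemma \ref{torus}, so its image is not solvable.

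The reductive quotient of $\cG_\mu$ therefore has two opposite roots. By Lemma \ref{lie} they are $\pm\mu$, and they account for all non-zero weights on $\Lie(\cG_\mu)$. Thus the unipotent radical of $\cG$ has no non-zero weight. It centralizes $T$, so it is trivial, and the root system is $R$.
\end{proof}

\section{Application to Frobenius-Lusztig kernels}

We return to the notation of the introduction, and denote the Weyl group of $\Phi$ by $W$.

\subsection{The Hopf algebras $u_q(\g)$}\label{sec:hopf}

\begin{proof}[Proof of Theorem \ref{main}]
The Hopf algebra $u_q(\g)$ is attached to the datum with $X=P$, with $Y$ as in the introduction, $\sigma=1$, and $K_i=L_i^{-1}=q^{(\alpha_i,-)}$. The hypothesis on $q$ ensures that the $-m_{ij}$ are the Cartan integers. So $\Psi=\Phi$, with its usual bases.

Here $\mathsf Z=\Lambda\times\Hom(\Lambda,k^*)$. The character $K_\beta$ has order $m_\beta$, while $N_\beta$ is the order of $q^{2d_\beta}$. So $K_\beta^{N_\beta}=1$ if and only if $m_\beta$ is odd, and then $N_\beta\beta=m_\beta\beta\in Y$. If $\beta\neq\gamma$ lie in a base, evaluation at a fundamental weight shows that $K_\beta\neq K_\gamma^{\pm1}$. This determines $R$. For $\ell$ even, $m_\beta$ is odd exactly when $d_\beta=2$ and $\ell\equiv2\pmod4$, which gives (2).

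An element of $\Aut^\ot(\cA)$ is a pair $(g,b)$, with $g\in\Aut(\Lambda)$ and $b$ an alternating bicharacter on $\Lambda$. It sends $(x,\kappa)$ to $(gx,(\kappa\, b(x,-))\circ g^{-1})$. The group $\Aut(\Phi)$ embeds in $\cW$ by $w\mapsto(w,(w,1))$. Modulo $W$, an element of $\cW$ permutes the simple roots. By \eqref{pair} and connectedness, it exchanges the signs $\pm$ for all $i$ or for none. So it inverts all the $q_{ii}$ and $q_{ij}q_{ji}$, or preserves them all. In both cases it preserves the $m_{ij}$, and the permutation is a diagram automorphism.

Hence $\cW$ is the semidirect product of $\Aut(\Phi)$ with the normal subgroup formed by the $(g,b)$ such that, for some sign $\epsilon$ and all $\beta\in Q$,
\begin{equation}\label{sigma}
g\beta=\beta,\qquad K_\beta^{\epsilon}\circ g=K_\beta\, b(\beta,-),\qquad K_\beta^{-\epsilon}\circ g=K_\beta^{-1}\,b(\beta,-).
\end{equation}
These equations imply $(\epsilon,b)\in\Sigma$.

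Conversely, let $(\epsilon,b)\in\Sigma$. The $K_\beta$ are all the characters of $\Lambda$, and $K_\beta$ is trivial on $Q$ if and only if $\beta\in Y$. So the second equation defines a unique endomorphism $g$ of $\Lambda$, and $g$ satisfies the other two. If $g\lambda=0$, then $K_\beta(\lambda)=1$ for all $\beta\in Q\cap Y$. Thus $\lambda$ lies in the image of $Q$, and $\lambda=g\lambda=0$. So $g$ is bijective. This identifies $\Sigma$ with the normal subgroup above, and defines its group law. Note that $\epsilon=-1$ forces $q^4=1$.

Let $\ell$ be odd. Then $\epsilon=1$ and $|\Lambda|$ is odd, so $b$ factors through the cyclic group $P/(Q+Y)$. Hence $\Sigma$ is trivial. Diagram automorphisms act on $u_q(\g)$, so $\cG=\cG^0\rtimes\Out(\g)$. For $G_2$ the system $R$ has type $G_2$, and we are done. In the other types $Y=\ell P$ and $R=\ell\Phi$. So $\cG^0$ is a quotient of $G$, with center $\Hom((Q\cap\ell P)/\ell Q,k^*)$ by Lemma \ref{torus}. Since $(Q\cap\ell P)/\ell Q$ is isomorphic to the $\ell$-torsion of $P/Q$, we get (1).

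For (3), we have $\epsilon=1$, and $P=Q+\mathbb Z\varpi_1$ for the first fundamental weight $\varpi_1$. So $b$ is determined by $\chi=b(\varpi_1,-)$, a character of $\Lambda/\mathbb Z\varpi_1\simeq(\mathbb Z/\ell)^{n-2}$. It satisfies $\chi^2=1$, and also $\chi^n=1$ because $n\varpi_1\in Q$. If $n$ is odd, then $\chi=1$. If $n$ is even, each of the $2^{n-2}$ characters with $\chi^2=1$ occurs: take $b(\lambda,\mu)=\chi(\mu)^{|\lambda|}\chi(\lambda)^{|\mu|}$, where $|\cdot|$ is the surjection $P/Q\to\mathbb Z/2$.
\end{proof}

\begin{remark}
{\rm In the 2014 preprint \cite{bi}, the embedding of ${\rm PSL}(n)$ is stated for every odd $\ell$. In the computation of the kernel, however, it is the extension of the character to $\mathcal O({\rm SL}_q(n))$ that has to be scalar. The kernel is therefore $\{z^\ell:z^n=1\}$, as in Theorem \ref{main}. It is the whole center only when $\gcd(n,\ell)=1$, as is the case for $n=2$.}
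\end{remark}

\begin{remark}
{\rm Roots of the second kind do occur for Hopf algebras. For $\ell=3$, the quotient $H=u_q(sl(3))/(K_1-K_2)$ has $X=Q$ and $Y=3P$, and $\alpha_1^\pm=\alpha_2^\pm$. So $R=3\Phi\cup\pm W(\alpha_1-\alpha_2)$ has type $G_2$. As $\Lambda=\mathbb Z/3$, the element $f$ is determined by $w$. Hence $\BiGal(H^*)$ is the exceptional group $G_2$.}
\end{remark}

\subsection{The quasi-Hopf algebras at even order}\label{sec:even}
Let $\ell=2dr>2$. Put $\beta^\vee=\beta/d_\beta$, and let $Y=\frac\ell2Q^\vee\subset Q$ be spanned by the $\frac\ell2\beta^\vee$. Choose a symmetric bicharacter on $P$, written $q^{(\lambda,\mu)}$, that extends the obvious one on $Q\times P$. We define $\cC_q(\g)=\cC(\cD)$, where
$$X=P,\qquad\sigma(y,\lambda)=q^{(y,\lambda)}=\pm1,\qquad K_i=L_i^{-1}=q^{(\alpha_i,-)}.$$
If $r\geq2$, the $\alpha_i$ are the simple roots of $\Phi$. If $r=1$, the long root vectors drop out of the small quantum group, and the $\alpha_i$ are the simple roots of the system of short roots; they still span $Q$. The braiding is
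$$m\ot m'\longmapsto q^{-(\lambda,\lambda')}\,\Theta_I(m'\ot m)$$
on vectors of weights $\lambda,\lambda'$. Omitting $\Theta_I$ gives a braiding on $\cA$. This braiding and its reverse are the half-braidings of the $\beta^-$ and the $\beta^+$.

\begin{proof}[Proof of Theorem \ref{even}]
By the last observation, $\beta^\pm$ depends only on the class of $\beta$ in $\Lambda$. So $R$ consists of those elements $N_\beta\beta$ and $\beta-\gamma$ that lie in $Y$. We have $N_\beta\beta=\frac\ell2\beta^\vee\in Y$. If $r\geq2$, then $Y\subset rQ$ contains no primitive element of $Q$, so $R=\frac\ell2\Phi^\vee$.

Let $r=1$. Then $Y$ is the root lattice of the simply laced system of long roots. A difference $\beta-\gamma$ has squared length $4$ or $6$, so if it lies in $Y$ it is a long root. Conversely, the reflection in a long simple root $\alpha$ of $\Phi$ permutes the $\alpha_i$ non-trivially, so $\alpha=\alpha_i-\alpha_j$ for some $i,j$. By $W$-invariance, $R=\frac\ell2\Phi^\vee$ again. In all cases $R$ spans $Y$, so $\cG^0\simeq G^L$ by Lemma \ref{torus}.

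We next show that $\cG^0$ preserves the braiding. It is generated by the $\cG_\mu$ for the simple roots $\mu$ of $R$, and these have the form $\alpha_i-\alpha_j$ or $N_i\alpha_i$. The canonical element $\Theta_I$ is invariant under $T_Q$ and under the groups ${\rm GL}(2)$ used above, which settles the first case.

In the second case, the quasi-$R$-matrix of the double of $\tilde B$ becomes $\Theta_I$ modulo $F^N$. So the braiding is $\tilde U$-linear and $A$-linear on the modules $\tilde M$. It therefore commutes with $\theta$, which means that $x_+(t)$ is braided. Now $T$ and the $x_-(t)$ generate a solvable group, so by Lemma \ref{nonsolv} the $x_+(t)$ do not all lie in $T$. Hence the stabilizer of the braiding contains a Borel subgroup of $\cG_\mu$. The $\cG_\mu$-orbit of the $R$-matrix in $u\ot u$ is then complete and connected, so it is a point.

Since $\cG^0$ has trivial center, the stabilizer of a pinning is a complement to it in $\Aut^{\rm br}(\cC_q(\g))$. This complement is isomorphic to the group of types $(\pi,f)$ of braided standard auto-equivalences with $\pi\in\Out(\g)$. Looking at top components shows that $f$ must be braided. Conversely, if $f$ is braided and agrees with $\pi$ on the image of $Q$, then $f(\alpha_i^\pm)=(\pi\alpha_i)^\pm$, and $f_*$ is braided because $\Theta_I$ is canonical. The braided auto-equivalences of $\cA$ are the isometries of $\Lambda$ \cite[Section 8.4]{egno}, so the complement is $\Omega$.

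For $E_8,F_4,G_2$ we have $P=Q$ and $\Out(\g)=1$, so $\Omega=1$. For $sl(2)$ we have $\Lambda=\mathbb Z/2r$, and the form is $x\mapsto\rho^{x^2}$ with $\rho$ of order $4r$. The only non-identity endomorphism fixing $2$ is multiplication by $1+r$. It is an isometry if and only if $(1+r)^2\equiv1\pmod{4r}$, that is, $r\equiv2\pmod4$.
\end{proof}

\subsection{The higher kernels}

\begin{proof}[Proof of Theorem \ref{higher}]
The dual $u$ of the Hopf algebra in the statement is the subalgebra of Lusztig's divided power algebra generated by the $K_i$, $E_i^{(m)}$ and $F_i^{(m)}$ with $m<e$. It has a triangular decomposition $B^+\ot k^{P/eP}\ot B^-$; see \cite{pw,dr}. Here $B^\pm$ need not be Nichols algebras. Their graded duals, however, are quotients of the De Concini-Kac algebra, so they are generated in degree one.

Lemmas \ref{coh} and \ref{torus}, the bound \eqref{bound}, and Steps 1 to 4 of Proposition \ref{rigid} use only this property and the graded triangular decomposition, apart from the choice of a base in Step 1. They therefore apply with $X=P$, $Y=eP$, $\sigma=1$, and with $e$ in place of $N_i$ in Lemma \ref{coh}.

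The change of base is supplied by ${\rm SL}(n)$. The $x_{ij}^e$ generate a central Hopf subalgebra isomorphic to $\mathcal O({\rm SL}(n))$. The construction of \cite[Sections 2.4 and 3]{bi} does not use the characteristic, and gives a group morphism
$${\rm SL}(n)\longrightarrow\cG=\BiGal(u^*),\qquad g\longmapsto\mathcal O({\rm SL}_q(n))/(x_{ij}^e-g_{ij}).$$
It sends the $e$-th power of a diagonal matrix to the Hopf automorphism defined by that matrix \cite[Lemma 3.1]{bi}. So it maps the diagonal torus onto $T$, and monomial matrices induce $W$ on $Q$. In particular $\cG^0$ is not solvable.

Let $\cF\in N(T)$. After correction by an element inducing a suitable $w\in W$, Steps 1 to 4 apply. As $q^2\neq q^{-2}$, all $c_i$ vanish, so the twist is $J_0\in u^0\ot u^0$. After correction by a diagram automorphism, \eqref{sigma} holds with $\epsilon=1$. Since $e$ is odd and $P/Q$ is cyclic, $b=1$. So $\cF$ is a graded Hopf automorphism, and modulo $T$ it fixes the $E_i$, $F_i$ and $K_i$. By induction on $m\geq2$, the element $\cF(E_i^{(m)})-E_i^{(m)}$ is a $1$-cocycle of degree $m\alpha_i$, hence zero. The same holds for $F_i^{(m)}$. Thus $N(T)/T\simeq\Aut(\Phi)$, and $T$ is a maximal torus, equal to its connected centralizer.

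Let $\mu\in Q\cap eP$ be non-zero. We claim that $\mathfrak d=0$ in \eqref{bound}. Suppose that $\delta(E_i^{(m)})\neq0$, with $m$ minimal. Then $m=1$ or $\ell\mid m$, since the other divided powers are products of smaller ones. The element $\delta(E_i^{(m)})$ is a $1$-cocycle for $K_i^m$, and its degree $m\alpha_i+\mu$ is non-zero because $m\alpha_i\notin eP$. By Lemma \ref{coh}, $K_i^m=K_j$ for some $j$. This forces $m=1$, $j=i$ and $\mu\in\{0,-2\alpha_i\}$, which is impossible. The case of $F_i^{(m)}$ is symmetric.

Up to $W$, we may assume that $\mu$ is mixed or is a positive multiple of a simple root. As $K_iK_j\neq1$, Lemma \ref{coh} and \eqref{bound} show that the non-zero weights of $\Lie(\cG)$ lie in $e\Phi$, with multiplicity one. The reductive quotient of $\cG^0$ has a root, and $W$ is transitive on $\Phi$. So $\cG^0$ is semisimple, with root system $e\Phi$. By Lemma \ref{torus} its center is $\Hom((Q\cap eP)/eQ,k^*)$, which has order $\gcd(n,\ell)$. Hence $\cG^0\simeq{\rm SL}(n)/\{z^\ell:z^n=1\}$, and the diagram automorphisms form a complement.
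\end{proof}

\end{document}
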